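\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hom}{Hom}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{standassm}[thm]{Standing assumptions}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Rigidity of $u$-Gibbs states via resampling]{Rigidity of generalized $u$-Gibbs states via resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of A.~Katz: a quantitatively non-integrable generalized $u$-Gibbs state of a smooth flow is an SRB measure.

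One entropy inequality replaces the stopping times, the bilipschitz estimates and the matching argument of the Eskin-Mirzakhani scheme. The part of the factorization theorem that is still needed follows from Taylor's formula, in normal forms coordinates on a bundle of jets.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a new proof of the measure rigidity theorem of A.~Katz~\cite{katz}. Katz obtained it by bringing to smooth dynamics the factorization method of Eskin and Mirzakhani~\cite{EM}, a descendant of the exponential drift of Benoist and Quint~\cite{BQ}. In that method one follows two diverging orbits up to the moment when they are a definite distance apart, and most of the work goes into showing that the points reached at that moment are typical. Our proof never looks for that moment. It produces the second orbit as a conditionally independent copy of the first, so that both are typical by construction.

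Throughout, $g_t$ is a $C^\infty$ flow on a closed Riemannian manifold $M$, and $\mu$ is an ergodic invariant probability measure. We write $E^\lambda$ for the Oseledets subspace of exponent $\lambda$. The hypotheses and definitions below are those of~\cite{katz}.

\begin{standassm}\label{standassm}
The Lyapunov spectrum of $\mu$ has the following properties.
\begin{itemize}
\item The positive exponents $\lambda_1<\lambda_2<\cdots$ are at least two in number.
\item $E^{\lambda_1}$ is a line.
\item $E^0$ is the direction of the flow.
\item Some exponent is negative.
\end{itemize}
\end{standassm}

Let $E^s$, $E^u$ and $E^{uu}$ be the sums of the $E^\lambda$ with $\lambda<0$, $\lambda\geq\lambda_1$ and $\lambda\geq\lambda_2$. The corresponding Pesin manifolds are the stable, unstable and \emph{fast unstable} manifolds $W^s(x)$, $W^u(x)$ and $W^{uu}(x)$. Saturating the first two by the flow gives $W^{cs}(x)$ and $W^{cu}(x)$. A measurable partition is \emph{subordinate} to one of these laminations if, for almost every $x$, the atom of $x$ lies in the leaf of $x$ and contains a leafwise neighborhood of $x$.

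\begin{defn}
The measure $\mu$ is a \emph{generalized $u$-Gibbs state} if it has absolutely continuous conditional measures on the leaves of $W^{uu}$. It is an \emph{SRB measure} if the same holds for $W^u$.
\end{defn}

Fix partitions $\cB$ and $\cB^-$ subordinate to $W^u$ and $W^s$. In~\cite{katz} they also have a Markov property, which we will not use. Put
\begin{gather*}
W^{uu}_\loc(x)=W^{uu}(x)\cap\cB(x),\qquad W^s_\loc(x)=\cB^-(x),\\
W^{cs}_\loc(x)=\bigcup_{|t|\leq1}g_tW^s_\loc(x),\qquad
\Delta(y,z)=d\big(W^{uu}_\loc(y),W^{cs}_\loc(z)\big).
\end{gather*}
Let $\mu^s_{x,t}$ and $\mu^{uu}_{x,t}$ be the conditional probability measures of $\mu$ on the atoms $g_tW^s_\loc(g_{-t}x)$ and $g_{-t}W^{uu}_\loc(g_tx)$.

\begin{defn}\label{def:QNI}
The measure $\mu$ is \emph{quantitatively non-integrable} (QNI) if the following holds for some $\alpha>0$. For each $\varepsilon>0$ there is a set $\mathcal X$ of measure greater than $1-\varepsilon$, and for each $\delta>0$ there are $C,t_0>0$, such that
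\[
\mu^s_{x,t}\Big\{y:\ \mu^{uu}_{x,t}\{z:\Delta(y,z)>Ce^{-\alpha t}\}>1-\delta\Big\}>1-\delta
\]
whenever $t>t_0$ and $x,g_tx,g_{-t}x\in\mathcal X$.
\end{defn}

\begin{thm}[Katz]\label{thm:main}
Under Assumptions~\ref{standassm}, a generalized $u$-Gibbs state which is QNI is an SRB measure.
\end{thm}

We prove it in the following form. Let $\QQ_t$ be the law of the triple $(x,y,z)$, where $x$ has law $\mu$ and, given $x$, the points $y$ and $z$ are independent with laws $\mu^s_{x,t}$ and $\mu^{uu}_{x,t}$.

\begin{thm}\label{thm:integrable}
Under Assumptions~\ref{standassm}, let $\mu$ be a generalized $u$-Gibbs state which is not SRB. Then there is $\theta>0$ such that, for every $K>0$,
\[
\limsup_{t\to\infty}\ \QQ_t\{\Delta(y,z)\leq e^{-Kt}\}\geq\theta .
\]
\end{thm}

If $\mu$ is QNI and $K>\alpha$, this upper limit is at most $3\varepsilon+2\delta$ for all $\varepsilon,\delta>0$. So Theorem~\ref{thm:integrable} implies Theorem~\ref{thm:main}.

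Here is the idea. Each point $x$ sees a conditional measure $\nu_x$ on the line $W^u(x)/W^{uu}$. If $\mu$ is not SRB, then $\nu_x$ determines the position of $x$ on that line. Moving from $x$ to $z\in W^{uu}(x)$ only rescales $\nu_x$. We deduce that, up to an error $o(N)$ in entropy, the future of $x$ says as much about the next $N$ steps of $z$ as the point $x$ itself does. Hence the past of $x$ can be resampled almost freely while those $N$ steps are kept fixed. This yields a well spread family of points $y\in W^s(x)$ for which $W^{uu}(y)$ nearly meets $W^{cs}(z)$. The gap between these two manifolds, as a function of $y$, is very close to a fixed finite dimensional space of functions. It is therefore small for most $y$.

The other proof of Theorem~\ref{thm:main} known to us is contained in the work of Brown, Eskin, Filip and Rodriguez Hertz~\cite{BEFRH}, surveyed in~\cite{filip}. It also runs the factorization method, and it gives a much more general theorem, which we do not reprove. Brown and Rodriguez Hertz~\cite{BRH} use the drift scheme for random surface diffeomorphisms, and Alvarez, Leguil, Obata and Santiago~\cite{ALOS} use it for $C^2$ Anosov diffeomorphisms of $\mathbb T^3$ close to conservative ones. Eskin, Potrie and Zhang~\cite{EPZ} describe QNI in dimension three through jets of invariant manifolds. B\'enard and Zhang~\cite{BZ} avoid drift arguments, by other means, for random walks satisfying gap and pinching conditions.

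Several of our ingredients come from these works. Comparing conditional measures along two synchronized orbits on a Lusin set, as we do in \S\ref{sec:entropy}, is the basic move of~\cite{EM}. The measures $\nu_x$ are the leafwise quotient measures of~\cite{ALOS}, and the study of their affine symmetries follows~\cite{BRH,katz}. Theorem~\ref{thm:fact} is a weak form of Katz's factorization theorem, and making Taylor expansions at the half-way points is his idea. Averaging entropy over scales is familiar from Hochman's work~\cite{hochman}, and the choice of scale in \S\ref{sec:scheme} resembles Tao's entropy decrement argument~\cite{tao}.

The new steps are the entropy inequality, its use for resampling, and the derivation of factorization from normal forms on a jet bundle. With them we need no stopping times, bilipschitz estimates, subspace avoidance lemmata or matching of configurations. We also need no holonomies or cocycle normal forms. No result of the papers just mentioned is used in the proof.

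\subsection*{Organization of the paper}
In \S\ref{sec:background} we state the facts we use from Pesin theory and the theory of normal forms. In \S\ref{sec:conditional} we construct the partitions and the measures $\nu_x$. The finite dimensional approximation is proved in \S\ref{sec:fact} and the entropy inequality in \S\ref{sec:entropy}; these two sections are independent. They are combined in \S\ref{sec:scheme} to prove Theorem~\ref{thm:integrable}. Appendix~\ref{app:shadow} proves a standard shadowing estimate.

\section{Background from smooth dynamics}\label{sec:background}

\subsection{Basics}
From now on $\mu$ is a generalized $u$-Gibbs state satisfying Assumptions~\ref{standassm}. It is not carried by a single closed orbit, so by ergodicity the fixed and periodic points of the flow form a null set.

All but countably many of the maps $g_\tau$ are ergodic~\cite{PS}. Fix an ergodic $f=g_\tau$ with $\tau>0$. Lyapunov exponents will refer to $f$. Fix $c>0$ such that $3c<|\lambda|$ for every non-zero exponent $\lambda$.

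Measurability refers to completed $\sigma$-algebras. We let $X$ be an $f$-invariant set of full measure, without periodic points of the flow, on which all our almost everywhere statements hold. We shrink it as we go.

We use the stable manifold theorem in the following form \cite[\S6]{ruelle}, \cite{BP}. The leaves $W^s(x)$ are injectively immersed $C^\infty$ manifolds which depend measurably on $x$. Let $c'>0$ be smaller than the moduli of the negative exponents. Then the image under $f^n$ of a compact subset of $W^s(x)$ has leafwise diameter $O(e^{-c'n})$, and the sets
\begin{equation}\label{eq:local}
\{w\in M:\ d(f^nx,f^nw)\leq\delta e^{-c'n}\text{ for all }n\geq0\},\qquad\delta>0,
\end{equation}
form a basis of neighborhoods of $x$ in $W^s(x)$. This holds for any ergodic measure of a smooth diffeomorphism of a closed manifold. Analogous statements hold for $W^u$ and $W^{uu}$. Leafwise distances are written $d^s$ and $d^{uu}$.

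The next lemma says that an orbit which follows that of $x$ for a long time starts near $W^{cs}(x)$. It is proved in Appendix~\ref{app:shadow}.

\begin{lem}\label{lem:shadow}
There are a constant $C$, a measurable $\rho:X\to(0,1]$ with $\rho(f^{\pm1}x)\geq e^{-c/2}\rho(x)$, and a measurable family of compact sets $\cD(x)\subset W^{cs}(x)$ such that:
\begin{enumerate}
\item Near $x$, the set $\cD(x)$ coincides with the smooth disc swept out by a small neighborhood of $x$ in $W^s(x)$ under the flow for a short time.
\item If $d(f^ix,f^ix')\leq\rho(f^ix)$ for $0\leq i\leq N$, then $d(x',\cD(x))\leq Ce^{-cN}$.
\end{enumerate}
With the same $\rho$, the analogous statement holds for $f^{-1}$ and $W^{cu}$.
\end{lem}

\subsection{Random points}\label{sub:random}
For sequences of non-negative random variables, we write $U_n\lesssim V_n$ if for every $\varepsilon>0$ there is $C$ such that, for all large $n$, the inequality $U_n\leq CV_n$ has probability at least $1-\varepsilon$. The variables need only be defined with probability tending to $1$.

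If each $w_n$ has law $\mu$, then $\Theta(w_n)\lesssim1$ for every finite measurable function $\Theta\geq0$. In particular, suppose that a disc, a chart or a locally defined smooth function is attached measurably to almost every point. Then the one attached to $w_n$ has size $\gtrsim1$ and $C^k$ norms $\lesssim1$. This remark takes the place of most Lusin sets.

We write $H(U\mid V)$ for conditional entropy and
\[
I(U;V\mid W)=H(U\mid W)-H(U\mid V,W)
\]
for conditional mutual information. Here $U$ will always take countably many values and have finite entropy. The conditional measures of $\mu$ for a partition $\xi$ are denoted by $\mu^\xi_x$.

\subsection{Normal forms coordinates}\label{sub:normal}
Consider a $C^\infty$ diffeomorphism $T$ of a closed manifold, and an ergodic measure whose negative exponents are $-\chi_1>\dots>-\chi_l$. Give the weight $\chi_i$ to the linear coordinates on $E^{-\chi_i}$. A polynomial map between two stable spaces is \emph{sub-resonant} if each of its coordinates of weight $\chi$ involves only monomials of total weight at most $\chi$. We allow constant terms. Such maps are closed under composition and have degree at most $\chi_l/\chi_1$. Their derivatives are block triangular, with constant diagonal blocks.

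\begin{thm}[Kalinin-Sadovskaya {\cite[Theorem~2.5]{KS}}]\label{thm:KS}
For every large $k$ there is a measurable family of $C^k$ diffeomorphisms $\psi_x:W^s(x)\to E^s(x)$, defined on a set of full measure, with $\psi_x(x)=0$ and $D_x\psi_x=\mathrm{Id}$, such that
\[
\psi_{T^nx}\circ T^n\circ\psi_y^{-1}
\]
is sub-resonant for all $n\geq0$ and all $x,y$ in that set with $y\in W^s(x)$.
\end{thm}

Apply this to $T=f^{-1}$, to get $\psi_x:W^u(x)\to E^{\lambda_1}(x)\oplus E^{uu}(x)$. Identify $E^{\lambda_1}(x)$ measurably with $\R$, using a unit vector for a Lyapunov norm. Let $\pi_x:W^u(x)\to\R$ be the first component of $\psi_x$. It is the only coordinate of least weight. Hence $\pi_y$ is an invertible affine function of $\pi_x$ when $y\in W^u(x)$, and
\begin{equation}\label{eq:a}
\pi_{fx}\circ f=a(x)\,\pi_x,\qquad e^{\lambda_1/2}\leq|a(x)|\leq e^{2\lambda_1}.
\end{equation}
The bounds on $a$ come from the choice of the Lyapunov norm. We put $a_n(x)=a(f^{n-1}x)\cdots a(x)$.

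We have $W^{uu}(x)=\{\pi_x=0\}$. Indeed,
\[
|\pi_{f^{-n}x}(f^{-n}w)|=e^{-\lambda_1n+o(n)}|\pi_x(w)| .
\]
If $w\in W^{uu}(x)$, the left side is at most $e^{-\lambda_2n+o(n)}$ along the returns of $f^{-n}x$ to a set where the maps $\psi$ have uniform local bounds. So $W^{uu}(x)\subset\{\pi_x=0\}$. The two manifolds have the same dimension, so they agree near $x$. By backward iteration and recurrence they agree everywhere.

\section{Conditional measures}\label{sec:conditional}

\subsection{Construction of the partitions}
By \cite[Proposition~3.1]{LS} and \cite[\S3.1 and Corollary~5.3]{LY}, there is a partition $\xi^u$ subordinate to $W^u$ with the following properties.
\begin{itemize}
\item Its atoms are relatively compact in their leaves, and $f^{-1}\xi^u$ refines $\xi^u$.
\item As $n\to\infty$, the atoms $(f^{-n}\xi^u)(x)$ shrink to $x$, and the atoms $(f^n\xi^u)(x)$ eventually contain any compact subset of $W^u(x)$.
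\item $H(f^{-1}\xi^u\mid\xi^u)=h_\mu(f)<\infty$.
\end{itemize}
Let $\xi^s$ be such a partition for $f^{-1}$. Put $\eta(x)=\xi^u(x)\cap W^{uu}(x)$. This cuts each atom of $\xi^u$ into level sets of the coordinate $\pi$, and so defines a measurable partition subordinate to $W^{uu}$. There is a finite measurable $\Theta$ such that, in the leafwise metrics,
\begin{equation}\label{eq:diam}
\diam f^n(\xi^s(x))+\diam f^{-n}(\eta(x))\leq\Theta(x)e^{-cn}\qquad(n\geq0).
\end{equation}

Given a countable partition $\cP$, the \emph{itinerary} of $x$ on a set of integers is the list of the atoms $\cP(f^ix)$ for $i$ in that set.

\begin{lem}\label{lem:P}
There are a countable partition $\cP$ of finite entropy and a set $\Lambda$ of positive measure such that, for $x,x'\in X$:
\begin{enumerate}
\item If $x\in\Lambda$, and $x,x'$ have the same itinerary on $[0,N]$, then $d(f^ix,f^ix')\leq\rho(f^ix)$ for $0\leq i\leq N$.
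\item If $x,x'$ have the same itinerary on $(-\infty,-1]$, then $\xi^u(x)=\xi^u(x')$.
\end{enumerate}
\end{lem}

\begin{proof}
We take for $\cP$ the join of three partitions of finite entropy.

The first is Ma\~n\'e's. Choose $\rho_0>0$ so that $\Lambda=\{\rho>\rho_0\}$ has positive measure, and let $n(x)$ be the first return time to $\Lambda$. Put $\phi(x)=\rho_0(e^c\operatorname{Lip}f)^{-n(x)}$ on $\Lambda$, and $\phi=\rho_0$ elsewhere. By Kac's formula $\log\phi$ is integrable. For any such function, \cite[Lemma~2]{mane} gives a partition of finite entropy whose atom at almost every $x$ has diameter at most $\phi(x)$. If $x\in\Lambda$ and $x'$ is in that atom, then for $0\leq i\leq n(x)$
\[
d(f^ix,f^ix')\leq\rho_0e^{-ci}\leq\rho(f^ix).
\]
Applying this at each visit to $\Lambda$ proves (1).

The second is a two-sided generator of finite entropy. Every aperiodic automorphism of finite entropy has one, by Rokhlin's theorem (see~\cite{KeS}).

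For the third, number the atoms of $f^{-1}\xi^u$ inside each atom of $\xi^u$ in order of decreasing conditional measure. Let $R(x)\geq1$ be the number given to the atom of $x$. That atom has conditional measure at most $1/R(x)$, so $\int\log R\,d\mu\leq H(f^{-1}\xi^u\mid\xi^u)<\infty$. Hence the partition by the value of $R$ has finite entropy. Note that $\xi^u(x)$ and $R(x)$ determine $\xi^u(fx)$.

Now let $x,x'$ be as in (2). The backward orbit of $x$ visits $\Lambda$ infinitely often. So (1) and Lemma~\ref{lem:shadow} for $f^{-1}$ give $x'\in g_tW^u(x)$ for some $t$. Take a compact $L\subset X$ with $\mu(L)>1/2$ on which the full itinerary map is continuous and injective. By Birkhoff's theorem we may assume that the backward orbits of $x$ and $x'$ visit $L$ with frequency greater than $1/2$, so they visit it simultaneously infinitely often. Along a sequence of such times, $f^{-n}x\to q\in L$ and $f^{-n}x'\to g_tq\in L$. The two limits have the same full itinerary. Thus $g_tq=q$, which forces $t=0$.

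So $x'\in W^u(x)$, and $\xi^u(f^{-n}x)=\xi^u(f^{-n}x')$ for some $n\geq0$. The values of $R$ along the two orbits agree at the times $-n,\dots,-1$. Therefore $\xi^u(x)=\xi^u(x')$.
\end{proof}

\subsection{Conditional measures in the slow direction}
The conditional measures on the increasing atoms $(f^n\xi^u)(x)$ fit together into a Radon measure $\mu^u_x$ on $W^u(x)$, defined up to a scalar. Its support contains $x$. It satisfies $\mu^u_{fx}\propto f_*\mu^u_x$, and $\mu^u_y\propto\mu^u_x$ for $x,y\in X$ on the same leaf.

\begin{lem}\label{lem:product}
For almost every $x$ there is a Radon measure $\nu_x$ on $\R$ with $(\psi_x)_*\mu^u_x\propto\nu_x\times\mathrm{Leb}$ on $\R\times E^{uu}(x)$.
\end{lem}

\begin{proof}
In normal forms coordinates the fast unstable leaves are translates of $E^{uu}$, and sub-resonant maps have constant Jacobian along them. So Lebesgue measure in these coordinates defines a measure on each fast leaf, up to a scalar, and $f$ preserves this family. Let $\mathsf m_x$ be its normalized restriction to $\eta(x)$. Since $\mu$ is a generalized $u$-Gibbs state, $\mu^\eta_x=\omega\,\mathsf m_x$ for a measurable function $\omega$, positive $\mu$-almost everywhere.

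Put $C_n=(f^{-n}\eta)(x)$. The map $f^n$ carries the normalized restrictions of $\mu^\eta_x$ and $\mathsf m_x$ to $C_n$ onto $\mu^\eta_{f^nx}$ and $\mathsf m_{f^nx}$. Hence
\[
\omega(f^nx)=\omega(x)\,\frac{\mathsf m_x(C_n)}{\mu^\eta_x(C_n)} .
\]
The sets $C_n$ shrink to $x$, so the right side tends to $1$ almost everywhere by martingale convergence. Since $\omega\circ f^n$ has the same law as $\omega$, we get $\omega=1$ $\mu$-almost everywhere. Thus $\mu^\eta_x\leq\mathsf m_x$, and these two probability measures are equal.

By equivariance the conditional measures for $f^n\eta$ are also Lebesgue. So $(\psi_x)_*\mu^u_x$ has the required product form on every box inside $\psi_x((f^n\xi^u)(x))$. For large $n$ this set contains any given box.
\end{proof}

Fix a continuous, compactly supported $\varphi\geq0$ on $\R$ with $\varphi(0)>0$. Let $\mathcal M$ be the space of Radon measures $\nu$ on $\R$ with $0\in\operatorname{supp}\nu$ and $\int\varphi\,d\nu=1$. It is separable and metrizable in the vague topology. For $s\in\R^*$, let $s\cdot\nu\in\mathcal M$ be the normalized image of $\nu$ under multiplication by $s$. This action of $\R^*$ is continuous.

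We normalize $\nu_x$ to lie in $\mathcal M$. Using again that sub-resonant maps have constant Jacobian along $E^{uu}$, we get for $x\in X$ and $y\in W^u(x)\cap X$
\begin{equation}\label{eq:nu}
\nu_{fx}=a(x)\cdot\nu_x,\qquad \nu_y\propto T_*\nu_x\ \text{ where }\pi_y=T\circ\pi_x .
\end{equation}
If $y\in W^{uu}(x)$, the affine map $T$ is linear, and so $\nu_y\in\R^*\cdot\nu_x$. The next lemma is the converse. It is the only place where the failure of the SRB property enters.

\begin{lem}\label{lem:locate}
Suppose that $\mu$ is not SRB. If $x,y\in X$, $y\in W^u(x)$ and $\nu_y\in\R^*\cdot\nu_x$, then $y\in W^{uu}(x)$.
\end{lem}

\begin{proof}
Let $G_x$ be the closed group of invertible affine maps $T$ of $\R$ with $T_*\nu_x\propto\nu_x$. Multiplication by $a(x)$ conjugates $G_x$ to $G_{fx}$. By \eqref{eq:a} and Poincar\'e recurrence, a measurable $b:X\to[0,\infty]$ with $b(fx)=|a(x)|\,b(x)$ is almost everywhere $0$ or $\infty$. By ergodicity it is constant.

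Apply this to the infimum of the lengths of the non-trivial translations in $G_x$. If it is $0$, then $G_x$ contains all translations. In that case $\nu_x$ is equivalent to Lebesgue measure, and $\mu$ is SRB by Lemma~\ref{lem:product}. So $G_x$ contains no non-trivial translation. Commutators of affine maps are translations, so $G_x$ is abelian. If it is not trivial, it therefore has a unique fixed point. Let $b(x)$ be the absolute value of this point, with $b(x)=0$ if $G_x$ is trivial. The same remark gives $b=0$. Thus $G_x$ fixes $0$ for almost every $x$, and we may assume that it does for all $x\in X$.

Now let $\nu_y=s\cdot\nu_x$ and $\pi_y=T\circ\pi_x$. By \eqref{eq:nu} we have $s^{-1}T\in G_x$. Hence $T(0)=0$, which means that $\pi_x(y)=0$.
\end{proof}

\section{Factorization}\label{sec:fact}

Consider a sequence of random triples $(x,y,z)$, indexed by integers $n\to\infty$. We call it \emph{admissible} if each of the three points has law $\mu$ and
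\[
f^{-n}y\in\xi^s(f^{-n}x),\qquad f^nz\in\eta(f^nx).
\]
Nothing else is assumed about the joint law. The purpose of this section is to prove the following.

\begin{thm}\label{thm:fact}
For every $K>0$ there are an integer $l$ and measurable maps $F:X\to\R^l$ and $A_n:X\times X\to\R^l$, with $|F|\geq1$, such that every admissible sequence satisfies
\begin{equation}\label{eq:fact1}
\Delta(y,z)\lesssim|\langle A_n(x,z),F(f^{-n}y)\rangle|+e^{-Kn}.
\end{equation}
If $z'$ is a further random point with $f^nz'\in\eta(f^ny)$, then also
\begin{equation}\label{eq:fact2}
|\langle A_n(x,z),F(f^{-n}y)\rangle|\lesssim d(z',\cD(z))+e^{-Kn}.
\end{equation}
\end{thm}

The difficulty is that $W^{uu}(y)$ does not depend smoothly on $y$. We remove it by making the jet of $W^{uu}(y)$ part of the point.

\subsection{The bundle of jets}
Let $\kappa=\dim E^{uu}$. Put $M_0=M$, and let $M_{i+1}$ be the bundle of $\kappa$-planes tangent to $M_i$. These are closed manifolds, and $f$ induces a smooth diffeomorphism of each. An immersed $\kappa$-dimensional submanifold of $M_i$ lifts to $M_{i+1}$, by sending each point to its tangent plane. Let $J_ix\in M_i$ be the point over $x$ in the $i$-th lift of $W^{uu}(x)$.

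A chart $(u,v)$ on $M$, with $u\in\R^\kappa$, induces a chart on $M_1$ in which the lift of a graph $v=\gamma(u)$ is the graph of $(\gamma,D\gamma)$. Repeating this, we get a chart on $M_i$ whose coordinates, along the lift of the graph, include all derivatives of $\gamma$ of order at most $i$.

Fix $r\geq1$ with $(r+1)c\geq K$. Write $\hat M=M_r$ and $J=J_r$, and let $\hat f$ be the induced diffeomorphism of $\hat M$. Then $J\circ f=\hat f\circ J$, so $J_*\mu$ is an ergodic measure for $\hat f$. We denote its stable manifolds by $\hat W^s$.

\begin{lem}\label{lem:lift}
If $x,y\in X$ and $y\in W^s(x)$, then $Jy\in\hat W^s(Jx)$.
\end{lem}

\begin{proof}
Let $V_i\subset T_{J_ix}M_i$ be the tangent plane of the lifted leaf. The derivative of the projection $M_{i+1}\to M_i$ at $J_{i+1}x$ maps $V_{i+1}$ isomorphically onto $V_i$. Its kernel is equivariantly isomorphic to $\Hom(V_i,TM_i/V_i)$. In particular, the exponents on every $V_i$ are those of $E^{uu}$, and are at least $\lambda_2$.

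Suppose the exponents on $TM_i/V_i$ are at most $\lambda_1$, as they are for $i=0$. Then the exponents on the kernel are at most $\lambda_1-\lambda_2<0$, and those on $TM_{i+1}/V_{i+1}$ are again at most $\lambda_1$. By induction, all exponents along the fibers of $p:\hat M\to M$ are negative.

Hence $\hat W^s(Jx)$ has the same dimension as $p^{-1}W^s(x)$. By \eqref{eq:local}, $p$ maps small neighborhoods of $Jx$ in $\hat W^s(Jx)$ into small neighborhoods of $x$ in $W^s(x)$. So there is a measurable $\delta(x)>0$ such that $\hat W^s(Jx)$ contains every $w\in p^{-1}W^s(x)$ with $d^s(pw,x)<\delta(x)$ and $d(w,Jx)<\delta(x)$.

Take a compact $L$ with $\mu(L)>1/2$ on which $J$ is continuous and $\delta$ is bounded below. By Birkhoff's theorem we may assume that $f^nx,f^ny\in L$ for infinitely many $n>0$. For a large such $n$ we get $Jf^ny\in\hat W^s(Jf^nx)$, and the lemma follows.
\end{proof}

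\subsection{Construction of $F$}
Let $\hat c>0$ be smaller than the moduli of the negative exponents of $J_*\mu$. Fix $r'$ with $(r'+1)\hat c\geq K$. Theorem~\ref{thm:KS}, applied to $\hat f$, gives coordinates $\hat\psi$ of class $C^{r'+1}$ on the leaves of $\hat W^s$. Let $d_0$ be an integer bounding the degrees of the corresponding sub-resonant maps.

Choose measurably a base point $o(q)\in\xi^s(q)\cap X$ and a basis of the stable space at $Jo(q)$, both depending only on the atom $\xi^s(q)$. By Lemma~\ref{lem:lift} the vector $\hat\psi_{Jo(q)}(Jq)$ is defined. We let $F(q)$ be the list of all monomials of degree at most $r'd_0$ in its coordinates. The list includes the constant $1$, so $|F|\geq1$.

The leafwise distance from $\hat f^nJq$ to $\hat f^nJo(q)$ is at most $e^{-\hat cn}$ times a finite measurable function of $q$. For an admissible sequence, apply this to $f^{-n}x$ and $f^{-n}y$, which have the same base point. Together with \eqref{eq:diam} we obtain
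\begin{equation}\label{eq:close}
d^s(Jx,Jy)\lesssim e^{-\hat cn},\qquad d^s(x,y)+d^{uu}(x,z)\lesssim e^{-cn}.
\end{equation}
Since $J$ is smooth along $W^{uu}(x)$, we also have $d(Jx,Jz)\lesssim e^{-cn}$.

\subsection{Measuring the gap}
Attach measurably to each $z\in X$ a smooth chart $(u,h,v)$ centered at $z$, whose image is a product of balls in $\R^\kappa\times\R\times\R^{1+\dim E^s}$. We require that $E^{uu}(z)$ be tangent to the $u$-space, and that inside the chart
\[
\cD(z)=\{u=0,\ h=0\}\subset W^{cs}_\loc(z).
\]
This is possible by Lemma~\ref{lem:shadow}(1).

The distance from $Jy$ to $Jz$ tends to $0$ in probability, and hence so does the distance from $E^{uu}(y)$ to $E^{uu}(z)$. By \S\ref{sub:random}, a neighborhood of $y$ in $W^{uu}_\loc(y)$ is then a graph $(h,v)=(h_y(u),v_y(u))$ in the chart of $z$. It is defined over a ball of radius $\gtrsim1$ about $u(y)$ and has $C^{r+1}$ norm $\lesssim1$. As $|u(y)|\lesssim e^{-cn}$, this ball contains $0$ with probability tending to $1$.

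The point $(0,h_y(0),v_y(0))$ lies in $W^{uu}_\loc(y)$, and $(0,0,v_y(0))$ lies in $W^{cs}_\loc(z)$. Therefore
\begin{equation}\label{eq:gap1}
\Delta(y,z)\lesssim|h_y(0)| .
\end{equation}
If $f^nz'\in\eta(f^ny)$, then $d^{uu}(y,z')\lesssim e^{-cn}$. So, with probability tending to $1$, the point $z'$ lies on the graph and the point of $\cD(z)$ nearest to it lies in the chart. Therefore
\begin{equation}\label{eq:gap2}
|h_y(0)|\lesssim|h(z')|+|u(z')|\lesssim d(z',\cD(z)).
\end{equation}

\subsection{Construction of $A_n$}
It remains to approximate $h_y(0)$, and we do so by two Taylor expansions.

Take the Taylor polynomial of degree $r$ of $h_y$ at $u(y)$, and evaluate it at $0$. The result is a fixed polynomial in the coordinates of $Jy$, in the chart of $\hat M$ induced by the chart of $z$. So it equals $\Phi_z(Jy)$, where $\Phi_z$ is a smooth function near $Jz$ which depends only on $z$. By the choice of $r$,
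\begin{equation}\label{eq:taylor1}
|h_y(0)-\Phi_z(Jy)|\lesssim|u(y)|^{r+1}\lesssim e^{-Kn}.
\end{equation}

Next, $\Phi_z\circ\hat\psi_{Jx}^{-1}$ is defined on a ball of radius $\gtrsim1$ about $0$, where it has $C^{r'+1}$ norm $\lesssim1$. Let $\Pi_{x,z}$ be its Taylor polynomial of degree $r'$ at $0$; put $\Pi_{x,z}=0$ if $Jx$ is outside the domain of $\Phi_z$. By \eqref{eq:close} and the choice of $r'$,
\begin{equation}\label{eq:taylor2}
|\Phi_z(Jy)-\Pi_{x,z}(\hat\psi_{Jx}(Jy))|\lesssim e^{-Kn}.
\end{equation}

Finally, with $o=o(f^{-n}x)=o(f^{-n}y)$ we have
\[
\hat\psi_{Jx}(Jy)=\big(\hat\psi_{Jx}\circ\hat f^n\circ\hat\psi_{Jo}^{-1}\big)\big(\hat\psi_{Jo}(Jf^{-n}y)\big).
\]
The map in the first bracket depends only on $x$ and $n$. By Theorem~\ref{thm:KS} it is a polynomial of degree at most $d_0$, however large $n$ is. So its composition with $\Pi_{x,z}$ has degree at most $r'd_0$. Let $A_n(x,z)$ be the list of coefficients of this composition. Then
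\[
\Pi_{x,z}(\hat\psi_{Jx}(Jy))=\langle A_n(x,z),F(f^{-n}y)\rangle ,
\]
and Theorem~\ref{thm:fact} follows from \eqref{eq:gap1}--\eqref{eq:taylor2}. \qed

\section{Entropy estimates}\label{sec:entropy}

In this section $x$ has law $\mu$ and, given $x$, the point $z$ has law $\mu^\eta_x$. Thus $z$ also has law $\mu$. We write $\cP^N(z)$ for the itinerary of $z$ on $[0,N)$, where $\cP$ is the partition of Lemma~\ref{lem:P}.

\begin{prop}\label{prop:entropy}
If $\mu$ is not SRB, then
\[
I\big(\cP^N(z);\,x\mid\xi^s(x)\big)=o(N).
\]
\end{prop}

We first turn Lemma~\ref{lem:locate} into a statement about finite itineraries.

\begin{lem}\label{lem:compact}
Suppose that $\mu$ is not SRB. Let $\zeta$ be a finite partition coarser than $\eta$, and let $S\subset\R^*$ be compact. Let $L\subset X$ be a compact set on which $\zeta(p)$, $\nu_p$ and the full itinerary of $p$ are continuous in $p$. Then there is an integer $i_0\geq1$ with the following property. If $p,p',q,q'\in L$ satisfy
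\[
\nu_p\in S\cdot\nu_q,\qquad\nu_{p'}\in S\cdot\nu_{q'},\qquad d(q,q')\leq1/i_0,
\]
and $p,p'$ have the same itinerary on $[-i_0,-1]$, then $\zeta(p)=\zeta(p')$.
\end{lem}

\begin{proof}
Otherwise take a limit of counterexamples as $i_0\to\infty$. We get $p,p',q\in L$ with $\zeta(p)\neq\zeta(p')$ and $\nu_p,\nu_{p'}\in S\cdot\nu_q$, such that $p,p'$ have the same itinerary on $(-\infty,-1]$. Lemma~\ref{lem:P}(2) gives $\xi^u(p)=\xi^u(p')$. Lemma~\ref{lem:locate} then gives $\eta(p)=\eta(p')$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
Fix an integer $m\geq4$. We cut the orbit of $z$ into blocks of length $m$, starting at the points $z_j=f^{jm}z$. Choose a finite partition $\zeta$ coarser than $\eta$ with
\[
H(\cP^m\mid\zeta)\leq H(\cP^m\mid\eta)+1 .
\]

We synchronize the orbit of $x$ with these blocks. Let $k_j$ be the least $k\geq0$ with $|a_k(x)|\geq|a_{jm}(z)|$, and put $x_j=f^{k_j}x$. By \eqref{eq:a}, the ratio $|a_{k_j}(x)/a_{jm}(z)|$ lies in $[1,e^{2\lambda_1})$, and
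\begin{equation}\label{eq:k}
k_0=0,\qquad 1\leq k_{j+1}-k_j\leq4m .
\end{equation}
Write $\pi_z=b\,\pi_x$ with $b=b(x,z)\in\R^*$. By \eqref{eq:nu},
\[
\nu_{z_j}=s_j\cdot\nu_{x_j},\qquad s_j=b\,a_{jm}(z)/a_{k_j}(x).
\]

Choose $\varepsilon>0$ with $(4m+2)\varepsilon\log\#\zeta\leq1$. There is a compact $S\subset\R^*$ which contains all the $s_j$ with probability at least $1-\varepsilon$. Take $L$ and $i_0$ as in Lemma~\ref{lem:compact}, with $\mu(L)\geq1-\varepsilon$ by Lusin's theorem. Let $\mathcal E_j$ be the event
\[
z_j\in L,\quad x_j\in L,\quad s_j\in S,\quad jm\geq i_0,\quad\Theta(x)e^{-cj}\leq1/i_0 .
\]
The times $k_j$ with $j<\ell$ are distinct and less than $4m\ell$. So the expected number of $j<\ell$ with $x_j\notin L$ is at most $4m\ell\varepsilon$. Hence
\begin{equation}\label{eq:bad}
\limsup_{\ell\to\infty}\frac1\ell\sum_{j<\ell}\PP(\mathcal E_j^c)\leq(4m+2)\varepsilon .
\end{equation}

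Consider the data $\cG_j=\big(\xi^s(x),\,k_j,\,\cP^{jm}(z)\big)$. Let $(x,z)$ and $(x',z')$ be two outcomes in $\mathcal E_j$ with the same data. Then $d(x_j,x'_j)\leq1/i_0$, by \eqref{eq:diam} and because $k_j\geq j$. Also $z_j,z'_j$ have the same itinerary on $[-i_0,-1]$. Lemma~\ref{lem:compact} gives $\zeta(z_j)=\zeta(z'_j)$. So on $\mathcal E_j$ the data determine $\zeta(z_j)$, and
\[
H(\zeta(z_j)\mid\cG_j)\leq\log2+\PP(\mathcal E_j^c)\log\#\zeta .
\]
Since $z_j$ has law $\mu$, it follows that
\begin{align*}
H(\cP^m(z_j)\mid\cG_j)&\leq H(\cP^m\mid\zeta)+H(\zeta(z_j)\mid\cG_j)\\
&\leq H(\cP^m\mid\eta)+1+\log2+\PP(\mathcal E_j^c)\log\#\zeta .
\end{align*}

By \eqref{eq:k}, the sequence $(k_j)_{j<\ell}$ takes at most $(4m)^\ell$ values. The chain rule therefore gives
\[
H(\cP^{\ell m}(z)\mid\xi^s(x))\leq\ell\log(4m)+\sum_{j<\ell}H(\cP^m(z_j)\mid\cG_j).
\]
Using \eqref{eq:bad} and monotonicity in $N$, we obtain
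\[
\limsup_{N\to\infty}\frac1N H(\cP^N(z)\mid\xi^s(x))\leq\frac{H(\cP^m\mid\eta)+\log(8m)+2}{m}.
\]
This holds for all $m\geq4$, so the left side is at most $\liminf_m\frac1mH(\cP^m\mid\eta)$. As $H(\cP^N(z)\mid x)=H(\cP^N\mid\eta)$, the proposition follows.
\end{proof}

\section{The resampling scheme}\label{sec:scheme}

Let $\PP_n$ be the law of the triple $(x,y,z)$, where $x$ has law $\mu$ and, given $x$, the points $f^{-n}y$ and $f^nz$ are independent with laws $\mu^{\xi^s}_{f^{-n}x}$ and $\mu^\eta_{f^nx}$. This is the analogue of $\QQ_{n\tau}$ for our own partitions.

\begin{prop}\label{prop:main}
If $\mu$ is not SRB, then for every $K>0$ there is a sequence of integers $n\to\infty$ along which $\Delta(y,z)\lesssim ne^{-Kn}$ under $\PP_n$.
\end{prop}

The proof takes \S\S\ref{sub:choices}--\ref{sub:spread}. Fix $K$, and let $F$ and $A_n$ be given by Theorem~\ref{thm:fact}. All limits are taken as an integer parameter $N$ tends to infinity.

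\subsection{Initial choices}\label{sub:choices}
Let $(x_*,z_*)$ be a random pair as in \S\ref{sec:entropy}. Let $Z$ be the itinerary of $z_*$ on $[-\sqrt N,N)$. The negative times contribute entropy at most $\sqrt N H(\cP)$. So Proposition~\ref{prop:entropy} gives
\[
I(Z;x_*\mid\xi^s(x_*))=\delta_NN,\qquad\delta_N\to0 .
\]
Choose integers $m=m(N)\to\infty$ with $m\delta_N\to0$.

The partitions $\xi_k=f^k\xi^s$ increase to the partition into points. The numbers $H_k=H(Z\mid\xi_k(x_*))$ are non-increasing and at least $H(Z\mid x_*)$. Hence
\[
\sum_{k\geq0}(H_k-H_{k+m})\leq m\delta_NN=o(N).
\]
So we can choose integers $n=n(N)$ with
\begin{equation}\label{eq:n}
\frac{cN}{2K}\leq n\leq\frac{cN}{K},\qquad H_{2n}-H_{2n+m}\to0 .
\end{equation}
Put $x=f^{-n}x_*$, $z=f^{-n}z_*$ and $q=f^{-n}x$. Then $Z$ is the itinerary of $z$ on $[n-\sqrt N,n+N)$, and \eqref{eq:n} says that
\begin{equation}\label{eq:info}
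I(Z;\xi_m(q)\mid\xi^s(q))\to0 .
\end{equation}

We now make two further random choices.
\begin{itemize}
\item The point $y$ completes $(x,z)$ to a triple of law $\PP_n$.
\item The pair $(y',z')$ is a copy of $(x,z)$, conditionally independent of it given $(\xi^s(q),Z)$.
\end{itemize}
Thus $(y',z')$ has the same law as $(x,z)$. In particular $y'$ has law $\mu$ and $f^nz'\in\eta(f^ny')$. Moreover $f^{-n}y'\in\xi^s(q)$, and $z'$ has the same itinerary as $z$ on $[n-\sqrt N,n+N)$. Both $(x,y,z)$ and $(x,y',z)$ are admissible.

\subsection{The resampled quadrilateral closes}
We claim that, with probability tending to $1$,
\begin{equation}\label{eq:follow}
d(f^iz,f^iz')\leq\rho(f^iz)\qquad\text{for }0\leq i<n+N .
\end{equation}
For $0\leq i\leq n$, go from $z$ to $z'$ through $x$ and $y'$ and use \eqref{eq:diam}. This gives
\[
d(f^iz,f^iz')\leq\big(\Theta(f^nx)+\Theta(q)+\Theta(f^ny')\big)e^{-c(n-i)} ,
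\]
while $\rho(f^iz)\geq\rho(f^nz)e^{-c(n-i)/2}$. The sum in brackets and $1/\rho(f^nz)$ are $\lesssim1$. This settles the range $i\leq n-\sqrt N/2$.

By ergodicity, with probability tending to $1$, the orbit of $z$ visits $\Lambda$ at some time in $[n-\sqrt N,n-\sqrt N/2]$. Lemma~\ref{lem:P}(1), applied at that time, settles the remaining range.

By \eqref{eq:follow}, Lemma~\ref{lem:shadow} and \eqref{eq:n}, we have $d(z',\cD(z))\lesssim e^{-cN}\leq e^{-Kn}$. Now \eqref{eq:fact2}, applied to $(x,y',z)$, gives
\begin{equation}\label{eq:small}
|\langle A_n(x,z),F(f^{-n}y')\rangle|\lesssim e^{-Kn}.
\end{equation}

\subsection{Passing from $y'$ to $y$}\label{sub:spread}
Let $\sigma=\mu^{\xi^s}_q$ be the law of $q$ given $\xi^s(q)$, and let $\sigma'$ be its law given $(\xi^s(q),Z)$. These are the laws of $f^{-n}y$ and $f^{-n}y'$ given $(x,z)$. We claim that for every bounded measurable function $\phi$ on $M$,
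\begin{equation}\label{eq:weak}
\EE\,|\sigma(\phi)-\sigma'(\phi)|\to0 .
\end{equation}
Indeed, let $\phi_m$ be the conditional expectation of $\phi$ given $\xi_m$. The information in \eqref{eq:info} is the expected relative entropy of $\sigma'$ with respect to $\sigma$ on $\xi_m$. By Pinsker's inequality,
\[
\EE\,|\sigma(\phi_m)-\sigma'(\phi_m)|\leq\|\phi\|_\infty\sqrt{2I(Z;\xi_m(q)\mid\xi^s(q))}\to0 .
\]
Both $\sigma$ and $\sigma'$ have expectation $\mu$. So replacing $\phi_m$ by $\phi$ costs at most $2\|\phi-\phi_m\|_{L^1(\mu)}$, which tends to $0$. This proves \eqref{eq:weak}.

Consider the Gram matrices
\[
\Sigma(q)=\int\frac{FF^{\mathsf T}}{|F|^2}\,d\sigma,\qquad\Sigma'=\int\frac{FF^{\mathsf T}}{|F|^2}\,d\sigma' .
\]
Since $F$ does not depend on $N$, \eqref{eq:weak} shows that $\|\Sigma(q)-\Sigma'\|\to0$ in probability. The matrix $\Sigma(q)$ is a fixed measurable function of the atom $\xi^s(q)$. So its least positive eigenvalue $\gamma(q)$ satisfies $\gamma(q)\gtrsim1$.

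Let $\bar A$ be the orthogonal projection of $A_n(x,z)$ to the range of $\Sigma(q)$. For $\mu$-almost every $w$, the vector $F(w)$ lies in the range of $\Sigma(w)$. Hence, almost surely, $\bar A$ and $A_n(x,z)$ have the same inner products with $F(f^{-n}y)$ and with $F(f^{-n}y')$. By \eqref{eq:small}, the random variable
\[
\beta=\sigma'\{w:\ |\langle\bar A,F(w)\rangle|>ne^{-Kn}\}
\]
has expectation tending to $0$. Since $|F|\geq1$,
\begin{align*}
\gamma(q)|\bar A|^2\leq\langle\Sigma(q)\bar A,\bar A\rangle
&\leq\langle\Sigma'\bar A,\bar A\rangle+\|\Sigma(q)-\Sigma'\|\,|\bar A|^2\\
&\leq n^2e^{-2Kn}+\big(\beta+\|\Sigma(q)-\Sigma'\|\big)|\bar A|^2 .
\end{align*}
With probability tending to $1$, the last bracket is at most $\gamma(q)/2$. Therefore $|\bar A|\lesssim ne^{-Kn}$. As $|F(f^{-n}y)|\lesssim1$, inequality \eqref{eq:fact1} gives $\Delta(y,z)\lesssim ne^{-Kn}$. This proves Proposition~\ref{prop:main}. \qed

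\subsection{Endgame}
It remains to return to the partitions used in the definition of QNI.

\begin{proof}[Proof of Theorem~\ref{thm:integrable}]
Let $\xi,\xi'$ be two partitions subordinate to the same lamination. Almost every $w$ lies in the leafwise support of both $\mu^\xi_w$ and $\mu^{\xi'}_w$. So both give positive mass to $(\xi\vee\xi')(w)$, and both dominate a positive multiple of $\mu^{\xi\vee\xi'}_w$.

Apply this to $\xi^s$ and $W^s_\loc$, and to $\eta$ and $W^{uu}_\loc$. There is $\delta>0$ such that all these multiples are at least $\delta$ on a set of measure $3/4$. With probability at least $1/2$, both $f^{-n}x$ and $f^nx$ lie in that set. Hence, for every $n$, the laws $\PP_n$ and $\QQ_{n\tau}$ dominate a common measure of mass at least $\theta=\delta^2/2$.

Given $K$, let $\mathcal E_n$ be the event $\Delta(y,z)\leq e^{-Kn\tau}$. Proposition~\ref{prop:main}, with $K\tau+1$ in place of $K$, gives $\PP_n(\mathcal E_n^c)\to0$ along a sequence. Since $\QQ_{n\tau}(\mathcal E_n)\geq\theta-\PP_n(\mathcal E_n^c)$, Theorem~\ref{thm:integrable} follows, and with it Theorem~\ref{thm:main}.
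\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:shadow}}\label{app:shadow}

This is the usual cone argument, applied to the Poincar\'e maps along an orbit. Call a positive measurable function $b$ \emph{tempered} if $\frac1n\log b(f^nx)\to0$ almost everywhere as $n\to\pm\infty$. A tempered function has a positive tempered minorant $b'$ with $b'(f^{\pm1}x)\geq e^{-c/2}b'(x)$; see~\cite{BP}. By Oseledets' theorem, the speed of the flow and the angles of the splitting $E^u\oplus E^0\oplus E^s$ are tempered.

Give $N_x=E^u(x)\oplus E^s(x)$ the maximum of Lyapunov norms on the two summands. We choose them so that $Df$ expands $E^u$ and contracts $E^s$ by factors of at least $e^{3c}$. We may assume that this norm dominates the Riemannian one, and it exceeds it by at most a tempered factor. Put
\[
\Psi_x(t,v)=g_t\exp_x(v),\qquad(t,v)\in\R\times N_x .
\]
By the inverse function theorem, $\Psi_x$ is a chart on a box of tempered size, and its inverse has tempered $C^2$ bounds. Since $f$ commutes with the flow,
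\begin{equation}\label{eq:poincare}
f\,\Psi_x(t,v)=\Psi_{fx}\big(t+\vartheta_x(v),\,P_x(v)\big).
\end{equation}
Here $\vartheta_x$ and $P_x$ vanish at $0$ and have tempered $C^2$ bounds on a ball of tempered radius, and $D_0P_x=Df|_{N_x}$.

Choose a tempered $r\leq1$ with $r(f^{\pm1}x)\geq e^{-c/2}r(x)$, so small that the following holds on the box $|t|,\|v\|\leq r(x)$. The arguments on both sides of \eqref{eq:poincare} lie in the domains of the charts, and the Lipschitz constant of $P_x-D_0P_x$ is small in terms of $c$.

Extend each $P_x$ from this ball to $N_x$, keeping the non-linear part small. The Hadamard-Perron theorem \cite[\S6.2]{KH} gives a graph of slope at most $1$ over $E^s(x)$, passing through $0$, whose points $v$ have iterates $v_i$ with $\|v_i\|\leq e^{-2ci}\|v\|$. Let $\Gamma_x$ be the part of this graph over the closed ball of radius $r(x)$. Its iterates stay in the balls where the maps were not modified. Put
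\[
\cD(x)=\Psi_x\big([-r(x),r(x)]\times\Gamma_x\big).
\]
For $v\in\Gamma_x$, the series $\sum_i\vartheta_{f^ix}(v_i)$ converges exponentially fast to some $t(v)$. By \eqref{eq:poincare}, $\Psi_x(-t(v),v)\in W^s(x)$. So $\cD(x)\subset W^{cs}(x)$.

Choose $\rho\leq1$ with $\rho(f^{\pm1}x)\geq e^{-c/2}\rho(x)$, so that the image of the box of size $r(x)$ contains the closed ball of radius $\rho(x)$ about $x$.

Let $x'$ satisfy the hypothesis of (2). Then $f^ix'=\Psi_{f^ix}(t_i,v'_i)$ with $|t_i|,\|v'_i\|\leq r(f^ix)$ for $i\leq N$, and $v'_{i+1}=P_{f^ix}(v'_i)$ for $i<N$. Let $v\in\Gamma_x$ have the same stable component as $v'_0$. The cone where the unstable component dominates contains $v'_0-v$. It then contains all the differences $v'_i-v_i$, and their norms grow by a factor of at least $e^{2c}$ at each step. Hence
\[
\|v'_0-v\|\leq e^{-2cN}\|v'_N-v_N\|\leq2e^{-2cN}.
\]
The maps $\Psi_x$ are uniformly Lipschitz on the boxes, and $\Psi_x(t_0,v)\in\cD(x)$. This proves (2).

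By \eqref{eq:local}, the points of a small neighborhood of $x$ in $W^s(x)$ satisfy the hypothesis of (2) for all $N$. So they lie in $\cD(x)$, and so do short flow segments through them. Thus the topological disc $\cD(x)$ contains the smooth disc in (1), which has the same dimension. By invariance of domain they coincide near $x$. This proves (1).

The same argument applies to $f^{-1}$, and we take the smaller of the two functions $\rho$. \qed

\end{document}
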